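\documentclass[12pt]{article}
\usepackage{times,geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Os}{O^{*}}
\begin{document}

\title{CHAOS AND EXTINCTION IN A NOISE STABILIZED FLOW}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigorous analysis is given of the two dimensional bursting model of Finn, Tracy, Cooke and Richardson, whose simulations indicated that weak additive noise turns ever growing bursts into a chaotic attractor. The outcome is shown to depend on the linear growth rate $b$ at the origin. A stationary bursting state exists if and only if the diffusion coefficient $D$ is less than $b$. For $b>0$ and all small $D$ this state has a positive Lyapunov exponent. The first two terms of the exponent are found explicitly, as is the limiting distribution of the interburst intervals. In the basic form of the model $b=0$. There the bursts stop with probability one at every noise level, and the infinite time exponent is $-\min(1,D)$, so that the reported chaos is a transient.
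\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of the randomly forced flow
\begin{align}
\frac{dx}{dt}&=(y-1)x+\sqrt{2D}\,\xi(t),\label{x}\\
\frac{dy}{dt}&=\epsilon(\beta y+y^{\nu})-x^{2}y,\label{y}
\end{align}
in the half plane $y>0$. Here $\xi$ is unit white noise, $D>0$, $\epsilon>0$, $\beta\geq0$ and $1<\nu<2$. Finn, Tracy, Cooke and Richardson \cite{FTCR} proposed this system as a model of edge localized modes in tokamaks, with $y$ a pressure gradient and $x$ a mode amplitude. Their basic model has $\beta=0$; the case $\beta>0$ is the variant in their Sec.~4.3. Without noise the bursts grow indefinitely. With noise, their simulations showed saturated bursts and a positive Lyapunov exponent $h_1$, and showed the same qualitative behavior for $\beta=0$ and $\beta>0$. We know of no earlier proof of these properties.

We prove that the two cases are in fact different. A stationary bursting state exists exactly when $D<\epsilon\beta$, and for $\beta=0$ there are only finitely many bursts. For $\beta>0$ the picture proposed in Ref.~\cite{FTCR} is correct, and as $D\to0$
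\begin{equation}
h_1=\frac{\epsilon\beta}{Y}\left[(\nu-1)\ln Y+\ln\frac{\omega}{\beta}+o(1)\right],
\qquad
Y=\left[\frac{\epsilon(2-\nu)}{2}\ln\frac1D\right]^{1/(2-\nu)}.
\label{main}
\end{equation}
Here $Y$ is the burst height and $\omega$ is the constant in eq.~(\ref{omega}). Thus arbitrarily weak noise both stabilizes the flow and makes it chaotic.

Several lines of work are related to this one. Stone and Holmes \cite{SH} and Bakhtin \cite{Bak} studied noise near heteroclinic cycles, where passage times involve the logarithm of a Gaussian variable. Hughes and Proctor \cite{HP} and Lythe and Proctor \cite{LP} described noise controlled cycles near an invariant line by one dimensional maps. Berglund and Gentz \cite{BG} gave pathwise estimates for the passage along such a line. Stabilization by noise has been proved for other planar flows by Athreya, Kolba and Mattingly \cite{AKM} and Herzog and Mattingly \cite{HM}, using Lyapunov functions adapted to a thin noisy layer. Leimbach, Mattingly and Scheutzow \cite{LMS} obtained a random attractor in a stabilized system. Bena\"{\i}m \cite{Ben} and F\"oldes and Stacy \cite{FS} developed the general principle that persistence or extinction is decided by an averaged growth rate on an invariant boundary.

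Positive exponents are harder to establish. The mechanism here is a form of the shear-induced chaos of Lin and Young \cite{LY}. Chemnitz and Engel \cite{CE} and Baxendale \cite{Bax1} proved positivity for the Hopf normal form with strong shear. Lian, Liu, Lu and Zhang \cite{LLLZ} used this to obtain $h_1\propto D^{1/2}$ at Hopf points of the Navier--Stokes equations. For conservative flows with damping of order $D$, Bedrossian, Blumenthal and Punshon-Smith \cite{BBP} gave a positivity criterion. Baxendale \cite{Bax2} and Kalgi and Punshon-Smith \cite{KP} proved $h_1\propto D^{1/3}$ in two such examples.

In those works the stationary distribution stays in a bounded region as $D\to0$. Here the drift is fixed and has no attractor, the bursts become infinitely large as $D\to0$, and $h_1$ vanishes more slowly than any power of $D$. We take from Refs.~\cite{FTCR,HP,LP} the division of a cycle into a linear noisy part and a deterministic burst. We also use the idea, found in the work of Blumenthal, Xue and Young \cite{BXY} on random maps, that noise keeps a tangent vector away from contracting directions. The main new steps are a calculation of the derivative of the random return map, with error bounds, and control of the rare cycles on which that calculation fails.

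In Sec.~2 we analyze one large deterministic burst. In Sec.~3 we state the results and derive eq.~(\ref{main}). In Sec.~4 we treat $D\geq\epsilon\beta$ and compare with the simulations of Ref.~\cite{FTCR}. Sec.~5 is a summary. The global estimates are proved in Appendices A and B.

\section{Deterministic model}

We write
\[
\alpha=\nu-1,\qquad b=\epsilon\beta,\qquad g(y)=b+\epsilon y^{\alpha},\qquad k(y)=yg'(y)=\epsilon\alpha y^{\alpha},
\]
so that $\dot y=y(g-x^2)$. We also put
\[
L=\ln(1/D),\qquad \ell=\ln L,\qquad I(y)=\int_2^y\frac{u-1}{u\,g(u)}\,du .
\]
The letters $c,C$ denote positive constants which may change from line to line. In statements about small $D$ they do not depend on $D$. For large $y$,
\begin{equation}
I(y)=\frac{y^{1-\alpha}}{\epsilon(1-\alpha)}\left(1+O(y^{-c})\right),\label{I}
\end{equation}
and $L$ is a constant multiple of $Y^{1-\alpha}$. In particular $L\ll Y$.

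In this section the noise is absent, and $D$ only fixes the initial point. Let $q=\ln|x|$, $p=\ln y$ and $s=x^2$. The flow is $(\dot q,\dot p)=\mathbf f=(y-1,\,g-s)$, with variational equations
\begin{equation}
\delta\dot q=y\,\delta p,\qquad \delta\dot p=-2s\,\delta q+k\,\delta p .\label{var}
\end{equation}
The vector $\mathbf f$ is itself a solution. For any solution put $m=(y-1)\delta p-(g-s)\delta q$. Differentiation gives
\begin{equation}
\dot m=km,\qquad \frac{d}{dt}\,\frac{\delta q}{y-1}=\frac{y\,m}{(y-1)^2}.\label{wedge}
\end{equation}

\begin{lemma}\label{burst}
Define $y_1>2$ by $I(y_1)=L/4$. Consider on $0\leq t\leq L/4$ the orbit starting at $(D^{1/4}z,\,y_1)$. As $D\to0$, the following hold uniformly for $|\ln z|\leq\ell^2$.

(a) Each of $\max y$, $\max x^2/2$ and $-p(L/4)$ equals $Y(1+O(Y^{-c}))$. Also $x\geq D^{1/4}e^{-\ell^2}$ throughout, $x(L/4)=O(D^{1/4}\sqrt Y)$, and $\int(y+k)\,dt=O(L)$.

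(b) The propagator of (\ref{var}) from any time to any later time has norm at most $L^C$.

(c) The solution of (\ref{var}) starting at $(1,0)$ has $\delta p(L/4)=\epsilon Y^{\alpha}(1+o(1))$.
\end{lemma}

\begin{proof}
We divide the burst into three stages.

\emph{Rise}, until the time $t_a$ when $s=1$. Here $y$ increases from $y_1\geq cY$. Hence $t_a=O(Y^{-\alpha})$, $\int s\,dt=O(1/Y)$, $\int(y-1)s\,dt\leq1/2$ and $\int y\,dt=O(L)$. The derivative of $I(y)-q$ is $-(y-1)s/g$, so $I(y(t_a))=L/2+O(\ell^2)$. By (\ref{I}), $y_a=y(t_a)=Y(1+O(Y^{-c}))$. The derivative of $\ln g$ is $k-ks/g$, and $k\leq g$, so
\begin{equation}
\int_0^{t_a}k\,dt=\ln\frac{g(y_a)}{g(y_1)}+O(1/Y).\label{intk}
\end{equation}

\emph{Crash}, until the time $t_b$ when $y=2$. The quantity $\mathcal E=y+s/2$ satisfies $\dot{\mathcal E}=yg-s$. It therefore equals $y_a+O(Y^{\alpha}\ln Y)$ for a time $3Y^{-1}\ln Y$ after $t_a$. During this time
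\[
\frac{d}{dt}\ln\frac sy=2\mathcal E-2-g\geq Y .
\]
Now $\ln(s/y)$ starts at $-\ln y_a$, and it is at most $\ln\mathcal E$ while $y\geq2$. Thus $t_b-t_a\leq3Y^{-1}\ln Y$ and $s_b=s(t_b)=2Y(1+O(Y^{-c}))$. In this stage $\int k\,dt=o(1)$ and $\int(y+s)\,dt=O(\ln Y)$.

\emph{Decay}, with $u=t-t_b$. While $y\leq2$ we have $s\geq s_be^{-2u}$. Since $u\leq L\ll Y$,
\[
p\leq\ln2+g(2)u-\tfrac12s_b(1-e^{-2u})\leq\ln2-cY\min(u,1).
\]
So $y$ stays below $2$ and $\int(y+k)\,dt=O(1/Y)$. It follows that $s=s_be^{-2u}(1+O(1/Y))$ and $p(L/4)=-s_b/2+O(L)$. This proves (a).

For (b), use the variables $(\delta q/L,\delta p)$ in the rise, $(\delta q,\delta p)$ in the crash, and $(\delta q,\delta p/Y)$ in the decay. The time integrals of the norm of the coefficient matrix are then $O(1)$, $O(\ln Y)$ and $O(1)$. Gronwall's inequality gives (b).

For (c), we have $m(0)=-g(y_1)+s(0)$. By (\ref{wedge}) and (\ref{intk}), $|m|\leq CY^{\alpha}$ throughout and $m(L/4)=-\epsilon Y^{\alpha}(1+o(1))$. Integrating the second identity in (\ref{wedge}) over the first two stages gives $\delta q(t_b)=O(Y^{\alpha-1}\ln Y)=o(1)$. The definition of $m$ then gives $\delta p(t_b)=o(Y)$. By the Gronwall bound for the decay, $\delta q(L/4)=o(1)$. Hence $\delta p=-m(1+o(1))$ at the final time.
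\end{proof}

\section{Stochastic model and results}

\subsection{Model and statement of results}

Write $\xi\,dt=dW$ and $\bx=(x,y)$. The generator of (\ref{x}), (\ref{y}) is
\[
\cL=(y-1)x\,\partial_x+y(g-x^2)\,\partial_y+D\,\partial_x^2 .
\]
As in Ref.~\cite{FTCR}, neighboring orbits are driven by the same noise. Thus $\delta\bx(t)=\mathsf M(t)\delta\bx(0)$, where $\dot{\mathsf M}=\mathsf{JM}$ and $\mathsf J$ is the Jacobian of the drift. The exponents are defined by
\[
h_1=\lim_{t\to\infty}t^{-1}\ln\|\mathsf M(t)\|,\qquad h_1+h_2=\lim_{t\to\infty}t^{-1}\ln\det\mathsf M(t).
\]

\begin{theorem}\label{T1}
For every $D>0$ and every initial point, the solution exists for all time and all moments of $x$ and $y$ are bounded in time.

(a) If $D<b$, there is a unique stationary probability distribution on $y>0$. It is ergodic, and $x$, $y$ and $\ln y$ have moments of all orders. The limits $h_1,h_2$ exist almost surely, are nonrandom, and do not depend on the initial point.

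(b) If $D\geq b$, there is no stationary probability distribution on $y>0$. If $D>b$, then almost surely
\[
t^{-1}\ln y(t)\to b-D,\qquad h_1=-\min(1,D-b),
\]
and two given orbits driven by the same noise converge to each other.

(c) If $b=0$ and the orbit starts at $(0,2)$, then with probability tending to one as $D\to0$ it makes a single burst, after which $y<(D/4\epsilon)^{1/\alpha}$ forever.
\end{theorem}

For $b>0$ we use the surface of section
\[
\Sigma=\{y=2,\ |x|\leq\ell\sqrt D\}.
\]
A \emph{cycle} starts on $\Sigma$ and ends at the first time $T\geq1$ at which the orbit is again on $\Sigma$. Put $\Lambda=Y^{\alpha}/\beta$ and
\begin{equation}
\omega^2=\int_0^\infty(y-1)^2\,\frac{e^{-2I(y)}}{y\,g(y)}\,dy\Bigg/\int_0^\infty\frac{e^{-2I(y)}}{y\,g(y)}\,dy .\label{omega}
\end{equation}

\begin{theorem}\label{T2}
Fix $\epsilon>0$, $\beta>0$ and $1<\nu<2$, and let $D\to0$.

(a) The exponents satisfy
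\[
h_1=\frac bY\left[\ln(\omega\Lambda)+o(1)\right],\qquad h_2=-1+O(Y^{-\alpha}).
\]
In particular (\ref{main}) holds, and $h_1>0$ for all sufficiently small $D$.

(b) Start on $\Sigma$ and fix $n$. With probability tending to one, each of the first $n$ cycles contains one burst, for which $\max y$ and $\max x^2/2$ equal $Y(1+o(1))$. Let $T_i$ be the length of the $i$th cycle and $\varsigma_i$ the sign of $x$ in its burst. There is a number $\bar T=(Y/b)(1+o(1))$ such that the pairs $(\varsigma_i,(T_i-\bar T)/\Lambda)$, $2\leq i\leq n$, converge jointly in distribution to $(\mathrm{sgn}\,G_i,-\ln|G_i|)$. Here the $G_i$ are independent standard Gaussian variables.
\end{theorem}

The moment bounds and Theorem \ref{T1}(a) are proved in Appendix A, and the rest of Theorem \ref{T1} in Sec.~4. We now prove Theorem \ref{T2}.

We write $\Os(D^a)$ for a quantity bounded by $D^ae^{C\ell^2}$; this absorbs all powers of $L$. An event is \emph{negligible} if its probability is $O(L^{-j})$ for every $j$.

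\subsection{Analysis near $x=0$}

Near the $y$-axis we use the coordinates
\[
X=x/\sqrt D,\qquad \tau=\int_2^y\frac{du}{u\,g(u)} .
\]
Here $-\infty<\tau<\tau_*$, with $\tau_*$ finite. The inverse function $y=\bar y(\tau)$ is the deterministic orbit along the axis. The exact equations are
\begin{equation}
\begin{aligned}
dX&=(y-1)X\,dt+\sqrt2\,dW, & \dot\tau&=1-DX^2/g,\\
\delta\dot X&=(y-1)\delta X+Xyg\,\delta\tau,\qquad & \delta\dot\tau&=(D/g)(kX^2\delta\tau-2X\delta X).
\end{aligned}\label{Xtau}
\end{equation}
Set the clock so that $\tau=t_0$ at the initial time $t_0$. Let bars denote the solution of (\ref{Xtau}) with $D$ replaced by $0$, and with the same initial data and noise. Then $\bar\tau=t$ and $\delta\bar\tau$ is constant. Define
\[
A(t)=\int_0^t(\bar y-1)\,dt'=I(\bar y(t)),\qquad \eta=\delta X-(y-1)X\delta\tau .
\]
One finds $d\bar\eta=(\bar y-1)(\bar\eta\,dt-\sqrt2\,\delta\bar\tau\,dW)$, and so
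\begin{equation}
\begin{aligned}
\bar X(t)&=e^{A(t)-A(t_0)}X(t_0)+\sqrt2\int_{t_0}^te^{A(t)-A(t')}\,dW(t'),\\
\bar\eta(t)&=e^{A(t)-A(t_0)}\eta(t_0)-\sqrt2\,\delta\bar\tau\int_{t_0}^te^{A(t)-A(t')}(\bar y(t')-1)\,dW(t').
\end{aligned}\label{lin}
\end{equation}

\begin{lemma}\label{axis}
Suppose $b>0$ or $t_0=0$. Consider a time interval starting at $t_0$, of length at most $L^C$, on which $\bar y\leq L^C$. Let $\phi\geq1$ satisfy $\phi=\Os(D^{-1/4})$ and $e^{A(t)-A(t')}\phi(t')\leq C\phi(t)$ for $t'\leq t$. If $\bar X/\phi$, $\delta\bar X/\phi$ and $\delta\bar\tau$ are $\Os(1)$, then
\[
\tau-t,\quad\delta\tau-\delta\bar\tau,\quad(X-\bar X)/\phi,\quad(\delta X-\delta\bar X)/\phi
\]
are all $\Os(D^{1/2})$.
\end{lemma}

\begin{proof}
As long as the four differences are at most $D^{1/3}$, both $X$ and $\delta X$ are $\Os(D^{-1/4})$. By (\ref{Xtau}), the first two differences are then $\Os(D^{1/2})$. The first two derivatives of $\bar y$ are at most $L^C$ within distance $D^{1/3}$ of the interval. So $y$ and $yg$ differ from their barred values by $\Os(D^{1/2})$. Hence $X-\bar X$, and then $\delta X-\delta\bar X$, solve equations of the form $\dot v=(\bar y-1)v+\Os(D^{1/2})\phi$ with $v(t_0)=0$. Variation of constants gives $v=\Os(D^{1/2})\phi$. The level $D^{1/3}$ is therefore never reached.
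\end{proof}

For $t'\leq t\leq\tau_*/2$ we have
\begin{equation}
A(t)-A(t')\leq C-(t-t')/2 .\label{contr}
\end{equation}
In this range the integrals in (\ref{lin}) have bounded variance. The Gaussian maximal inequality on unit intervals then gives the following fact.

\smallskip
\noindent(G) If $-L^C\leq t_0\leq0$, both integrals in (\ref{lin}) are at most $\ell/4$ in absolute value on $[t_0,\tau_*/2]$, outside an event of probability $L^Ce^{-c\ell^2}$. This event is negligible.

\subsection{The return map}

Define the Gaussian pair
\[
(Z_+,N_+)=\sqrt2\int_0^{\tau_*}e^{-A}\,(1,\ \bar y-1)\,dW .
\]
It is nondegenerate, because $\bar y$ is not constant. We denote by $(Z_-,N_-)$ an independent pair, distributed as the same integral over $(-\infty,0]$. These distributions do not depend on $D$. Changing the variable of integration to $y$ shows that
\begin{equation}
\mathrm{Var}(N_-+N_+)=\omega^2\,\mathrm{Var}(Z_-+Z_+).\label{ratio}
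\end{equation}

\begin{lemma}\label{cycle}
Let $b>0$. There are deterministic functions on $|\ln z|\leq\ell^2$ which satisfy, uniformly in $z$,
\[
\mathcal T(z)=\frac Yb\left(1+O(Y^{-c})\right),\qquad \lambda(z)=-\frac{d\mathcal T}{d\ln z}=\Lambda(1+o(1)),
\]
and have the following property. Start a cycle at $X=X_0$ with $|\eta|+|\delta\tau|=1$. Put $Z=X_0+Z_+$, and let primes denote values at the end of the cycle. The pair $(Z_-,N_-)$ can be chosen so that, outside a negligible event and up to errors $O(D^{1/6})$,
\begin{equation}
T=\mathcal T(|Z|),\quad X'=Z_-,\quad
\delta\tau'=\delta\tau+\lambda(|Z|)\,\frac{\eta-N_+\delta\tau}{Z},\quad
\eta'=-N_-\delta\tau' .\label{map}
\end{equation}
Outside the same event the cycle contains one burst, with the sign of $Z$ and the heights in Lemma \ref{burst}(a), and $\int_0^T(y+k)\,dt=O(L)$. All bounds are uniform in the initial data.
\end{lemma}

\begin{proof}
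Define $t_1>0$ by $\bar y(t_1)=y_1$, so that $e^{A(t_1)}=D^{-1/4}$. Let $t_2=t_1+L/4$ and $\zeta=(\eta-N_+\delta\tau)/Z$.

\emph{Step 1: $0\leq t\leq t_1$.} Outside a negligible event, $|Z|\geq e^{-\ell^2}$ and all partial integrals defining $Z_+,N_+$ are at most $\ell$ in absolute value. The parts of these integrals over $[t_1,\tau_*)$ have variance at most $L^CD^{1/2}$, as is seen by using $A$ as the variable of integration. They are therefore $\Os(D^{1/4})$ outside a negligible event. Apply (\ref{lin}) and Lemma \ref{axis} with $\phi=e^A$. At time $t_1$ we obtain
\begin{equation}
\begin{gathered}
x=D^{1/4}Z\,(1+\Os(D^{1/4})),\qquad y=y_1+\Os(D^{1/2}),\\
(\delta x/x,\ \delta p)=\delta\tau\,\mathbf f+\zeta\,(1,0)+\Os(D^{1/4}).
\end{gathered}\label{entry}
\end{equation}

\emph{Step 2: $t_1\leq t\leq t_2$.} We compare with the orbit of Lemma \ref{burst} for $z=|Z|$. Outside a negligible event, $|W(t)-W(t_1)|\leq L$ on this interval. Put
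\[
\tilde x=x-\sqrt{2D}\,(W(t)-W(t_1)),\qquad r=x/\tilde x,\qquad q=\ln|\tilde x|,\qquad \delta q=\delta x/\tilde x .
\]
These satisfy the ordinary differential equations
\begin{equation}
\begin{aligned}
\dot q&=r(y-1), & \dot p&=g-r^2e^{2q},\\
\delta\dot q&=(1-r)(y-1)\delta q+ry\,\delta p,\qquad & \delta\dot p&=-2re^{2q}\delta q+k\,\delta p .
\end{aligned}\label{pert}
\end{equation}
As long as $(q,p)$ is within $D^{1/5}$ of the reference orbit, Lemma \ref{burst}(a) gives $r=1+\Os(D^{1/4})$. The deviation from that orbit then solves (\ref{var}) with a forcing term of size $CY(|r-1|+D^{2/5})=\Os(D^{1/4})$. By Lemma \ref{burst}(b) the deviation is $\Os(D^{1/4})$, so it never reaches $D^{1/5}$.

The coefficients in the second line of (\ref{pert}) thus differ from those of (\ref{var}) by $\Os(D^{1/4})$. By Lemma \ref{burst}(b) and Gronwall's inequality, so do the solutions. Nothing so far has required $b>0$.

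Let $\tau_2(z)$ be the final value of $\tau$ on the reference orbit, and define $\mathcal T(z)=t_2-\tau_2(z)$. We have $\delta\tau=\delta p/g$, and $\tau=p/b+O(1)$ for $y\leq2$. The estimates for $\mathcal T$ and $\lambda$ therefore follow from Lemma \ref{burst}(a),(c). Since $\mathbf f$ solves (\ref{var}), eq.~(\ref{entry}) gives
\[
\tau(t_2)=\tau_2(|Z|)+\Os(D^{1/4}),\qquad
\delta\tau(t_2)=\delta\tau+\lambda(|Z|)\zeta+\Os(D^{1/4}).
\]
At this time $X$ and $\delta X$ are $\Os(D^{-1/4})$.

\emph{Step 3: the return.} Reset the clock to $t_0=\tau(t_2)$, which is $-(Y/b)(1+o(1))$. By (\ref{contr}) and (G), Lemma \ref{axis} applies on $[t_0,\tau_*/2]$ with $\phi=1+D^{-1/4}e^{A(t)-A(t_0)}$. Hence $y$ first reaches $2$ at a clock time $\Os(D^{1/2})$. By then the terms of (\ref{lin}) containing the initial data carry a factor $e^{-cY}$, which is smaller than any power of $D$. Outside a negligible event, the integrals in (\ref{lin}) vary by at most $D^{1/5}$ for $0\leq t\leq D^{9/20}$.

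At clock time $0$, extend these integrals from $t_0$ back to $-\infty$ with an auxiliary Brownian motion. The added part has variance $O(e^{-cY})$. The extended integrals, times $\sqrt2$, define $(Z_-,N_-)$. (If Step 1 or 2 fails, we use the auxiliary motion alone.) The conditional distribution of this pair given the noise up to $t_2$ is the required one. Since $t_2>\tau_*$, the pair is independent of $(Z_+,N_+)$.

This gives (\ref{map}), and $|X'|\leq\ell$ by (G). The orbit has not returned to $\Sigma$ earlier, because $y>2$ in Step 1 and $|x|\gg\ell\sqrt D$ in Step 2. Finally, $\int(y+k)\,dt$ is $O(L)$ in Steps 1 and 2 and $O(1)$ in Step 3.
\end{proof}

Theorem \ref{T2}(b) follows from Lemma \ref{cycle} and the strong Markov property. From the second cycle on, the successive values of $Z$ converge jointly to independent copies of $Z_-+Z_+$. Let $z_0$ be the standard deviation of this sum and take $\bar T=\mathcal T(z_0)$. Then $\mathcal T(|Z|)-\bar T=-\Lambda(1+o(1))\ln|Z/z_0|$.

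\subsection{The Lyapunov exponents}

An exceptional cycle could be very long, or could contract a tangent vector very strongly. The next bound, proved in Appendix B, controls both effects.

\begin{lemma}\label{return}
Let $b>0$ and $R=\int_0^T(1+\|\mathsf J\|)\,dt$. For small $D$, $\E R^2\leq L^C$ uniformly over starting points on $\Sigma$.
\end{lemma}

By the Cauchy--Schwarz inequality, a negligible event contributes $o(1)$ to the mean of any variable whose second moment is at most $L^C$.

We need two elementary facts about a Gaussian variable $G$ with mean $a$ and standard deviation $\sigma$. First,
\begin{equation}
\Prob\{|G|\leq\rho\}\leq C\rho/(|a|+\sigma).\label{ball}
\end{equation}
Second, $\E\ln|G|$ is a Lipschitz function of $a$ with constant $C/\sigma$, since the Hilbert transform of a Gaussian density is bounded.

We measure the size of a tangent vector on $\Sigma$ by
\[
U=u(\eta,\delta\tau)-u_0(X),\qquad u(\eta,\delta\tau)=\E\ln|\eta-N_+\delta\tau|,\qquad u_0(X)=\E\ln|X+Z_+| .
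\]
The functions $u(\cdot,1)$ and $u_0$ are Lipschitz. Multiplying the tangent vector by $a$ adds $\ln|a|$ to $u$, and (\ref{ball}) gives $u=\ln(|\eta|+|\delta\tau|)+O(1)$. So $U=\ln|\delta\bx|+O(L)$, and over one cycle $|U'-U|\leq R+CL$. We claim that, uniformly in the starting point and the tangent vector,
\begin{equation}
\E\,(U'-U)=\ln(\omega\Lambda)+o(1).\label{gain}
\end{equation}

To see this, normalize $|\eta|+|\delta\tau|=1$, and set $\lambda=\Lambda$ outside its domain. The expression for $\delta\tau'$ in (\ref{map}) equals
\[
S=\frac{\lambda B}{Z},\qquad B=\eta-\left(N_+-\frac Z\lambda\right)\delta\tau .
\]
Given $Z_+$, the variable $N_+-Z/\lambda$ is Gaussian. Its variance is a positive constant, and its mean is at most $C(1+|Z_+|)$ in absolute value. So $B$ is conditionally Gaussian, with $|a|+\sigma\geq c/(1+|Z_+|)$. By (\ref{ball}), $\Prob\{|B|\leq\rho\}\leq C\rho$. It follows that $\E\ln^2|S|\leq C\ell^2$, and that $|S|\geq e^{-\ell^2}$ outside a negligible event.

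The Lipschitz property, applied conditionally on $Z_+$, gives $\E\ln|B|=u(\eta,\delta\tau)+O(\ell/\Lambda)$. Hence
\[
\E\ln|S|=\ln\Lambda+U+o(1).
\]
By (\ref{map}), outside a negligible event,
\[
U'=\ln|\delta\tau'|+u(\eta'/\delta\tau',1)-u_0(X')=\ln|S|+u(-N_-,1)-u_0(Z_-)+o(1).
\]
The mean of $u(-N_-,1)-u_0(Z_-)$ is $\E\ln|N_-+N_+|-\E\ln|Z_-+Z_+|$, which equals $\ln\omega$ by (\ref{ratio}). The negligible event contributes $o(1)$, and (\ref{gain}) follows.

In the same way, Lemmas \ref{cycle} and \ref{return} give
\begin{equation}
\E T=\frac Yb\left(1+O(Y^{-c})\right),\qquad \E\int_0^T(y+k)\,dt=O(L).\label{meanT}
\end{equation}

Now fix a small $D$ and follow $n$ cycles. By the strong Markov property, (\ref{gain}) and (\ref{meanT}) hold for each cycle conditionally on its past. The three quantities in them have bounded second moments. By the strong law for martingales, their sums differ from the sums of their conditional means by $o(n)$ almost surely. Every limit point of $t^{-1}\ln|\delta\bx|$ along the ends of cycles is therefore of the form
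\[
\frac{\ln(\omega\Lambda)+o(1)}{(Y/b)(1+O(Y^{-c}))}=\frac bY\left[\ln(\omega\Lambda)+o(1)\right].
\]
The limit $h_1$ exists by Theorem \ref{T1}(a), so applying this to two basis vectors gives the formula for $h_1$.

In the coordinates $(x,p)$ the divergence of the drift is $y-1+k$. Since $y=2$ at both ends of a cycle, $\ln\det\mathsf M$ changes by $\int_0^T(y-1+k)\,dt$. By (\ref{meanT}), $h_1+h_2=-1+O(L/Y)=-1+O(Y^{-\alpha})$. This completes the proof of Theorem \ref{T2}.

\section{The role of the linear term and relation with simulations}

On the invariant line $y=0$, $x$ is an Ornstein--Uhlenbeck process with stationary variance $D$. The mean growth rate of $\ln y$ near this line is thus $b-D$. Noise added only to $x$ can therefore make the $x$-axis attracting. We now show that this decides the global behavior.

\subsection{Extinction for $D>b$}

Let $\Delta=D-b$, $a=9D^2/(2\Delta)$ and $\theta=\Delta/(2Da)$. Put $\rho=x^2/(2a)$ and $\chi=1-e^{-\rho}$. Since $\rho e^{-\rho}\leq\chi\leq\rho$,
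\[
\cL(p-a\chi)\leq g-2a\rho\chi-De^{-\rho}(1-2\rho)\leq g-D+3D\chi-2a\chi^2\leq\epsilon y^{\alpha}-\tfrac34\Delta .
\]
Also $\theta D(a\,\partial_x\chi)^2\leq\theta Da/2=\Delta/4$. Hence $F=y^{\theta}e^{-\theta a\chi}$ satisfies
\[
\cL F\leq-\tfrac14\theta\Delta F\qquad\text{for }y\leq y_*=(\Delta/4\epsilon)^{1/\alpha}.
\]
So $e^{\theta\Delta t/4}F$, stopped when $y=y_*$, is a nonnegative supermartingale. Since $\theta a\leq1/2$, we have $y^\theta/2\leq F\leq y^\theta$. For any $x(0)$ and any $y(0)<y_*$ it follows that
\begin{equation}
\Prob\{y\text{ ever reaches }y_*\}\leq2\left(y(0)/y_*\right)^{\theta}.\label{trap}
\end{equation}
If $y$ never reaches $y_*$, convergence of the supermartingale shows that $y\to0$ exponentially. We call the event of exponential decay \emph{extinction}.

A suitable noise path makes $x$ large quickly and holds it there. This takes $y$ below any prescribed level in unit time. The solution depends continuously on $W$ and on the initial point in $y\geq0$, and Wiener measure has full support. With (\ref{trap}), this bounds the probability of extinction away from zero on every bounded set of initial points.

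By the moment bounds and Fatou's lemma, almost every orbit visits some bounded set at infinitely many integer times. The conditional probability of extinction given the past therefore does not tend to $0$. By L\'evy's zero--one law, extinction is almost sure.

Let $v$ solve $dv=-v\,dt+\sqrt{2D}\,dW$ with $v(0)=0$. Then
\[
\frac{d}{dt}(x-v)=(y-1)(x-v)+yv,
\]
so $x-v\to0$ exponentially. Two orbits with the same noise therefore converge. The time average of $x^2$ tends to $D$, which gives $t^{-1}\ln y\to-\Delta$.

To find $h_1$, take $h>0$ and put $\psi=e^{ht}\delta x$. Then
\[
\dot\psi=(h-1+y)\psi+e^{ht}xy\,\delta p,\qquad \delta\dot p=-2xe^{-ht}\psi+k\,\delta p .
\]
Suppose $h\leq1$ and $h<\Delta$. All coefficients other than the nonpositive constant $h-1$ are integrable in time, so $\psi$ and $\delta p$ are bounded. Since $\delta y=y\,\delta p$, the upper limit of $t^{-1}\ln\|\mathsf M\|$ is at most $-\min(1,\Delta)$.

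For the lower bound, start at a time after which the integrals of the absolute values of those coefficients are small. If $\Delta\leq1$, the solution starting at $(\psi,\delta p)=(0,1)$ keeps $\delta p\geq1/2$, so $\delta y$ has exponent $-\Delta$. If $\Delta>1$, take $h=1$. The solution starting at $(1,0)$ keeps $\psi\geq1/2$, so $\delta x$ has exponent $-1$. This proves Theorem \ref{T1}(b) for $D>b$.

\subsection{The borderline $D=b$}

Let $H=y-\ln y+x^2/2$. For all parameter values,
\begin{equation}
\cL H=D+(y-1)g .\label{LH}
\end{equation}
For $D=b$ this is at least $-\epsilon y^{\alpha}$. For $y\leq1$ we also have $\cL(-y^{\alpha}x^2)\geq y^{\alpha}(\alpha x^4-Cx^2-C)$. The function $F_0=y^{\alpha}e^{-\kappa x^2}$ satisfies
\[
\cL F_0/F_0=\alpha\epsilon y^{\alpha}+(\alpha-2\kappa)D+x^2\left[4D\kappa^2-(\alpha-2\kappa)-2\kappa y\right].
\]
Take $\kappa$ slightly less than $\alpha/2$. Then $\cL F_0\geq cF_0$ in some strip $y\leq y_0<1$. For large $C_0$, the function $f=H-\epsilon y^{\alpha}x^2+C_0F_0$ therefore has $\cL f\geq0$ in this strip.

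Let $\sigma$ be the exit time from the strip, and suppose $\E\sigma<\infty$. By (\ref{LV}), $\E\int_0^\sigma(1+x^4)\,dt<\infty$. Optional stopping thus applies, and gives $f(\bx(0))\leq\E f(\bx(\sigma))$. At the exit $\dot y\geq0$, so $x^2\leq g(y_0)$ and $f(\bx(\sigma))\leq C$. But $f(0,y)\to\infty$ as $y\to0$. Hence $\E\sigma=\infty$ on a nonempty open set of initial points.

By Appendix A, a stationary probability distribution would be ergodic with full support. Kac's formula would then make $\E\sigma$ finite from almost every point. So no such distribution exists, and Theorem \ref{T1}(b) is proved.

\subsection{The case $\beta=0$}

Steps 1 and 2 of Lemma \ref{cycle} show, for $b=0$ also, that outside a negligible event the orbit from $(0,2)$ follows one burst of Lemma \ref{burst}. It ends with $\ln y=-Y(1+o(1))$. In (\ref{trap}) we now have $\theta=1/(9D)$ and $\ln y_*=-L/\alpha+O(1)$. Since $Y\gg L$, the bound in (\ref{trap}) tends to zero. This proves Theorem \ref{T1}(c).

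A rough estimate, which is not part of the proofs, indicates why extinction was not seen in Ref.~\cite{FTCR}. The main runs there used $\epsilon=0.5$, $\nu=1.2$ and $D=5\times10^{-9}$, for which $y_*\approx e^{-99}$. By Lemma \ref{burst}(a), a burst needs an amplitude $|x|\approx14$ to take $y$ this low. The reported mean amplitude was $3.87$. For these $\epsilon$ and $\nu$, a typical burst is large enough only when $\alpha Y>L$, that is, when $L$ exceeds about $2\times10^6$. The reported value $h_1=0.032$ is thus compatible with a very long transient. The infinite time value for those parameters is $-5\times10^{-9}$.

\section{Summary}

We have determined, for all $1<\nu<2$, when eqs.~(\ref{x}), (\ref{y}) have a stationary bursting state. Noise of any strength keeps all moments bounded, but such a state exists only for $D<\epsilon\beta$. For $D>\epsilon\beta$, which includes the basic model of Ref.~\cite{FTCR} at every noise level, the bursts end and orbits synchronize.

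For $\beta>0$ and small $D$ the stationary state is chaotic. A cycle lasts about $Y/\epsilon\beta$. It increases the logarithm of a small separation by $\ln(\omega Y^{\nu-1}/\beta)+o(1)$ on average, and the ratio of these quantities is the exponent (\ref{main}). The small parameter in this expansion is a power of $1/\ln(1/D)$, so it may be inaccurate at practical noise levels. We have not found an explicit range of $D$ with $h_1>0$, nor the lifetime of the transient for $\beta=0$ at moderate $D$.

\section*{Appendix A: Lyapunov Functions}
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

Fix an integer $j\geq1$. Let $K$ denote constants which may depend on $j$ and $D$, but are at most $L^C$ for small $D$. Put
\[
w=1+y,\qquad\rho=\frac{x^2w}{D},\qquad\gamma=\frac{1+\alpha}{2},\qquad\kappa=\frac{1-\alpha}{8j\max(1,L)},
\]
\[
B=w^{\gamma}(1+\rho)^{-\kappa},\qquad V=\tfrac12x^2+2w+B .
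\]
The term $B\leq w$ accounts for the ejection of orbits from the $y$-axis by noise. We show that
\begin{equation}
\cL V^j\leq K-V^j .\label{LV}
\end{equation}

The terms of $\cL B$ containing $x$-derivatives add up to
\[
B\left[-2\kappa w+\frac{4\kappa\rho}{1+\rho}+\frac{4\kappa(1+\kappa)w\rho}{(1+\rho)^2}\right]\leq B\,(2-\kappa w/2).
\]
Since $0\leq\partial_yB\leq B/w$, the remaining term is at most $gB$. Further,
\[
\cL(\tfrac12x^2+2w)=D+2yg-x^2w,\qquad D(\partial_xB)^2\leq\kappa^2wB^2 .
\]
The second relation gives $D(\partial_xV)^2\leq V(4D+2\kappa^2wB)$. Using $V\leq x^2w/2+3w$ and $\kappa\leq1/(8j)$, we obtain
\[
\frac{\cL V^j}{jV^{j-1}}+V\leq4jD+\Gamma,\qquad
\Gamma=2yg+3w-\tfrac12x^2w+B\left(2+g-\tfrac14\kappa w\right).
\]

Suppose $w\geq C\kappa^{-C}$ with $C$ large. The last term of $\Gamma$ is then at most $-\kappa wB/8$. If $x^2\geq4g+6$, then $\Gamma\leq0$. Otherwise $1+\rho\leq Cw^2(1+1/D)$. Since $(1+1/D)^{\kappa}\leq2e$,
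\[
\kappa wB/8\geq c\kappa w^{1+\gamma-2\kappa}\geq c\kappa w^{1+\alpha+(1-\alpha)/4}\geq2yg+3w,
\]
and again $\Gamma\leq0$. For smaller $w$ we have $\Gamma\leq K$. Thus $\cL V^j\leq jV^{j-1}(K-V)$, and Young's inequality gives (\ref{LV}).

Eq.~(\ref{LV}) excludes explosion and bounds all moments of $x$ and $y$ in time \cite{Kh}. The solution stays in $y>0$ because $\dot p\geq-x^2$.

Now let $D<b$, and note that $H\geq1$ and $V\leq CH$. By (\ref{LH}), $\cL H\leq-(b-D)/2$ for $y\leq(b-D)/(2b)$. For larger $y$ we have $H\leq CV$ and $|\cL H|\leq CV^2$. Hence
\[
\cL H^{j+1}=(j+1)H^j\cL H+j(j+1)Dx^2H^{j-1}\leq-cH^j+CV^{j+2},
\]
where Young's inequality was used on the second term. Put $\Psi_j=H^{j+1}+CV^{j+2}$, with $V$ constructed for the exponent $j+2$. Then
\begin{equation}
\cL\Psi_j\leq K-cH^j,\qquad H^{j+1}\leq\Psi_j\leq CH^{j+2}.\label{Psi}
\end{equation}
The constants $c,C$ are uniform for $D\leq b/2$. The sublevel sets of $H$ are compact in $y>0$. The Krylov--Bogoliubov argument therefore gives a stationary distribution $\mu$, under which all moments of $H$ are finite.

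In the coordinates $(x,p)$ the drift is smooth, and bracketing it twice with $\partial_x$ gives $-2\partial_p$. H\"ormander's condition thus holds everywhere, so the process has smooth transition densities and is strong Feller \cite{IK}. For $b>0$, every open set can be reached from every point. Indeed, the noise can make $x$ follow any smooth path, $p$ rises at rate at least $b$ when $x=0$, and $p$ falls as fast as we wish when $|x|$ is large. Every stationary distribution therefore has full support. Distinct ergodic distributions of a strong Feller process have disjoint supports, so there is at most one.

Since $1+\|\mathsf J\|\leq CH^2$ is $\mu$-integrable, the Furstenberg--Kesten theorem \cite{Arn} gives nonrandom limits $h_1,h_2$ for $\mu$-almost every initial point. The event that the limits exist and take these values is shift invariant. By the strong Feller property its probability is continuous in the initial point, and so it equals one everywhere. This proves Theorem \ref{T1}(a).

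\section*{Appendix B: Return Times}
\setcounter{equation}{0}
\renewcommand{\theequation}{B-\arabic{equation}}

We prove Lemma \ref{return}. Let $b>0$, let $D$ be small, and put $g_1=g(1)$. Let $\Omega=\{y\leq2,\ |X|\leq C_1\}$, where $C_1$ is a large constant. We first construct a function $\Phi$ with
\begin{equation}
|\Phi|\leq C(L+H),\qquad\cL\Phi\geq c\quad\text{outside }\Omega .\label{Phi}
\end{equation}

The main term is $\Phi_1=H-\frac12g_1\ln(x^2+D)$. This is a regularization of the function used in Ref.~\cite{FTCR} to show that deterministic orbits spiral outward. With $P=(y-1)(g-g_1)\geq0$,
\[
\cL\Phi_1=D+P+g_1\frac{y(1+X^2)-2}{(1+X^2)^2}.
\]
Outside $\Omega$ the last term is nonnegative for $y\geq1/2$. For $y<1/2$ it is at least $-2g_1/C_1^4\geq-P/2$. So $\cL\Phi_1\geq cd^2$ outside $\Omega$, where $d=\min(1,|y-1|)$.

Next let $\Phi_2=\chi(y)(g_1-x^2)/(1+x^2)^2$. Here $\chi$ is smooth, is supported in $[1/2,2]$, and equals $y-1$ near $y=1$. The function $\cL\Phi_2$ is bounded and Lipschitz in $y$, uniformly in $x$ and $D$. At $y=1$ it equals $P_0=(g_1-x^2)^2/(1+x^2)^2$. Thus $\cL\Phi_2\geq P_0-Cd$.

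The sum $d^2+P_0$ vanishes only at the fixed points $(\pm\sqrt{g_1},1)$. There the Jacobian has trace $\epsilon\alpha>0$ and determinant $2g_1>0$. Near each of these points there is consequently a positive definite quadratic form $Q$ whose derivative along the deterministic flow is at least $cQ$. Since $(\partial_xQ)^2\leq CQ$, for a large constant $a$ we have, near the point,
\[
\cL\ln(Q+aD)\geq\frac{c(Q+D)-CQ/a}{Q+aD}\geq c'>0 .
\]
Cutting off these two logarithms gives a function $\Phi_3=O(L)$. It satisfies $\cL\Phi_3\geq c$ in a fixed neighborhood of the two points, and $\cL\Phi_3\geq-C$ everywhere.

Choose $\delta_1>0$ so small that $d^2+P_0+\delta_1\cL\Phi_3\geq c_1>0$ everywhere. Put $\Phi=\Phi_1/\delta_2+\Phi_2+\delta_1\Phi_3$. For small $\delta_2>0$ we have $cd^2/\delta_2-Cd\geq d^2-C'\delta_2$. Hence $\cL\Phi\geq c_1-C'\delta_2$ outside $\Omega$, which gives (\ref{Phi}).

Let $\sigma_\Omega$ be the hitting time of $\Omega$ from a point $\bx$. Let $\sigma$ be the minimum of $\sigma_\Omega$, a fixed time, and the exit time from a compact set. By (\ref{Psi}),
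\[
\E H(\bx(\sigma))^2\leq\Psi_1(\bx)+K\,\E\sigma .
\]
Dynkin's formula and (\ref{Phi}) then give
\[
c\,\E\sigma\leq C\left[L+H(\bx)+\left(\Psi_1(\bx)+K\,\E\sigma\right)^{1/2}\right].
\]
Solving for $\E\sigma$ and removing the cutoffs, we find
\begin{equation}
\E\sigma_\Omega+\E H(\bx(\sigma_\Omega))^2\leq L^CH(\bx)^3 .\label{hit}
\end{equation}

A point of $\Omega$ with $H\leq L^C$ has $\tau\geq-L^{C'}$. From such a point, (G) and Lemma \ref{axis} with $\phi=1$ show that the orbit reaches $\Sigma$ within time $L^{C'}+1$, outside a negligible event. Let $\Omega_1=\{cH\leq K+1\}$, with $c,K$ as in (\ref{Psi}) for $j=1$. By (\ref{hit}) and Markov's inequality, there is a $C_2$ such that every orbit starting in $\Omega_1$ reaches $\Sigma$ within time $L^{C_2}$ with probability at least $1/2$.

Let $\sigma_\Sigma$ be the hitting time of $\Sigma$. By the strong Markov property, the mean time spent in $\Omega_1$ before $\sigma_\Sigma$ is at most $2L^{C_2}$. We have $\cL\Psi_1\leq-1$ outside $\Omega_1$ and $\cL\Psi_1\leq K$ inside it. Hence $\E\sigma_\Sigma\leq\Psi_1(\bx)+L^C$. Applying (\ref{Psi}) again gives, for each $j\geq1$,
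\[
\E\int_0^{\sigma_\Sigma}H^j\,dt\leq L^CH(\bx)^{j+2}.
\]
By the Markov property and the cases $j=2$ and $j=6$,
\begin{equation}
\E\left(\int_0^{\sigma_\Sigma}H^2\,dt\right)^2\leq L^C\,\E\int_0^{\sigma_\Sigma}H^6\,dt\leq L^{C'}H(\bx)^8 .\label{second}
\end{equation}
For an orbit starting on $\Sigma$, (\ref{Psi}) gives $\E H(\bx(t))^8\leq L^C$ for $t\leq1$. We apply (\ref{second}) from time $1$ onward and use $1+\|\mathsf J\|\leq CH^2$. This gives $\E R^2\leq L^C$, which is Lemma \ref{return}.

\end{document}
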